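\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,enumerate,a4,hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vn}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\LIM}{LIM}
\DeclareMathOperator{\LIMSUP}{LIM\,SUP}
\DeclareMathOperator{\LIMINF}{LIM\,INF}
\DeclareMathOperator{\Sign}{Sign}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}[theorem]{Condition}

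\title{Convergence of non-linear semigroups and viscosity solutions without equi-continuity of the resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kraaij proved that convergence of Hamiltonians and the comparison principle for $f-\lambda Hf=h$ imply convergence of the associated resolvents and semigroups, provided that both families are strictly equi-continuous. We work on the same converging sequences of spaces and assume no convexity.

We show that semigroups whose generators converge need no hypothesis on resolvents at all. They converge exactly for the initial data without an initial layer, and they may do so while the resolvents fail to converge to the solution of the limiting equation.

For the resolvents, we show that a single value of $\lambda$ suffices and we give a necessary and sufficient condition for convergence. For coercive test functions we remove both equi-continuity assumptions. Counterexamples mark the limits of these results.

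\noindent\emph{Keywords: Hamilton-Jacobi equation; viscosity solutions; Perron's method; non-linear semigroups}

\noindent\emph{MSC2020 classification: 47H20, 49L25, 49J45}
\end{abstract}

\section{Introduction}

There are two ways to see that $a_n\to a$ implies $e^{ta_n}\to e^{ta}$. One can pass through the resolvent, or one can compare the two exponentials directly:
\[
e^{ta}=\lim_{k\to\infty}\left(1-\tfrac tk a\right)^{-k},\qquad e^{ta_n}-e^{ta}=\int_0^te^{(t-s)a_n}(a_n-a)e^{sa}\dd s .
\]
For linear semigroups, both formulas lead to the Trotter-Kato theorem. This paper is about non-linear semigroups $V_n(t)$ on spaces of bounded functions that preserve order and commute with constants, about their generators $H_n$, and about their resolvents $R_n(\lambda)=(1-\lambda H_n)^{-1}$.

In this setting the first route is the established one. Crandall and Liggett \cite{CL71} construct the semigroup from the resolvent, and Kurtz \cite{Ku73} transfers convergence from one to the other. The resolvent equation is solved in the viscosity sense \cite{CL83}, and its solutions converge by the method of Barles and Perthame \cite{BaPe88}. Feng and Kurtz \cite{FK06} carried out this programme for large deviations of Markov processes.

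Kraaij \cite[Theorems 5.7 and 6.1]{Kr19} extended it to general Hamiltonians on converging sequences of spaces. Suppose that the $H_n$ converge to $H$, and that the comparison principle holds for $f-\lambda Hf=h$, for all $\lambda>0$ and a dense set of $h$. He obtains convergence of the resolvents and semigroups under three further hypotheses:
\begin{enumerate}[(1)]
\item the equations $f-\lambda H_nf=h$ are solved by contractive pseudo-resolvents;
\item these are strictly equi-continuous, uniformly in $n$ and in bounded $\lambda$;
\item the semigroups are strictly equi-continuous, uniformly in $n$ and in bounded $t$.
\end{enumerate}
In applications it is the semigroup that is given, and (1) and (2) are separate tasks, see \cite{Kr19b,Kr20}. Blessing, Kupper and Nendel \cite{BKN} avoid resolvents, but they treat convex semigroups on $\bR^d$ and assume an equi-continuity estimate in the space variable. Barles and Souganidis \cite{BaSo91} need no convexity, but they work with local equations in finite dimensions and assume comparison for the time-dependent problem.

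We prove the following, in the setting of \cite{Kr19} and without convexity.
\begin{itemize}
\item \emph{Hypotheses (1) and (2) can be dropped} if $H_n$ is a generator of $V_n$ in the ordinary sense of a derivative at $t=0$. This is our main result, Theorem \ref{thm:main}. It assumes comparison only for the stationary equation and a dense set of $h$, and it does not require that equation to have solutions. It also identifies the exact set of initial data for which the semigroups converge.
\item \emph{A single $\lambda$ suffices} in the resolvent theorem of \cite{Kr19}, both for the comparison principle and for a weakened form of (2). The limit is then a viscosity solution for all $\lambda$ and all $h$ (Theorem \ref{thm:res}). Theorem \ref{thm:iff} gives a condition that is necessary and sufficient.
\item \emph{Hypotheses (2) and (3) can both be dropped} if the test functions are coercive and comparison holds for one $\lambda$ and all $h$. The semigroups then converge on the uniform closure of the limiting domain (Theorem \ref{thm:conf}).
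\end{itemize}

One would like to delete (2) or (3) with nothing in return. This is impossible. Without (2), the resolvent theorem of \cite{Kr19} is false (Example \ref{ex:res}), and so is the semigroup theorem if $H_n$ generates $V_n$ only in the sense of Crandall and Liggett (Example \ref{ex:form}). Without (3), convergence can fail outside the uniform closure of the domain, even for coercive test functions (Example \ref{ex:domain}). We do not know whether a single $\lambda$ suffices in Theorem \ref{thm:main}.

Example \ref{ex:res} satisfies the hypotheses of Theorem \ref{thm:main}, so that theorem cannot be proved through convergence of resolvents. We follow the second route. The comparison principle is used to produce finite minima of test functions that almost solve the stationary equation. We chain these into a barrier for the evolution problem, lift the barrier to the $n$-th space, and estimate its defect by a discrete Duhamel formula. The first step is a variant of Perron's method \cite{Is87}, close in spirit to S\^irbu's asymptotic Perron method \cite{Si14}. The parabolas used in the chaining come from Kobayashi's form \cite{Ko75} of the Crandall-Liggett estimate.

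Section \ref{sec:basic} states two simplified results, and Section \ref{sec:prelim} introduces the general setting. Barriers are constructed in Section \ref{sec:barriers}. Sections \ref{sec:res} and \ref{sec:semi} contain the convergence theorems, Section \ref{sec:density} treats the domain of the limit, and Section \ref{sec:examples} contains the counterexamples.

\section{Two basic convergence results}\label{sec:basic}

In this section all functions live on one metrizable space $X$, and buc stands for bounded convergence that is uniform on compact sets. The remaining notions are defined in Section \ref{sec:prelim}. The first result is a special case of Theorem \ref{thm:main} and Proposition \ref{prop:density}.

\begin{theorem}
Let $V_n(t)$ be contractive semigroups on $C_b(X)$ and let $H_n,H\subseteq C_b(X)\times C_b(X)$. Suppose the following.
\begin{enumerate}[(a)]
\item If $(f,g)\in H_n$, then $\vn{V_n(t)f-f}\le t\vn g$, and $t^{-1}(V_n(t)f-f)\to g$ buc as $t\downarrow0$.
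\item For every compact set $K$ and $\delta,T>0$ there is a compact set $\hat K$ such that for all $n$, $t\le T$ and $h,k\in C_b(X)$,
\[
\sup_K|V_n(t)h-V_n(t)k|\le\delta\vn{h-k}+\sup_{\hat K}|h-k| .
\]
\item Every $(f,g)\in H$ is the buc limit of pairs $(f_n,g_n)\in H_n$.
\item The comparison principle holds for $f-\lambda Hf=h$, for all $\lambda>0$ and all $h$ in a quasi-dense set.
\end{enumerate}
Then there is a contractive semigroup $V(t)$ on a quasi-closed set $\cD\supseteq\cD(H)$ such that $V_n(t_n)f_n\to V(t)f$ buc whenever $t_n\to t$ and $f_n\to f\in\cD$ buc.
\end{theorem}

The second result assumes no equi-continuity. It follows from Theorems \ref{thm:res} and \ref{thm:conf}.

\begin{theorem}
Let $R_n(\lambda)$ be contractive pseudo-resolvents on $C_b(X)$ that give viscosity solutions for the operators $H_{n,\dagger},H_{n,\ddagger}$. Suppose the following.
\begin{enumerate}[(a)]
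\item If $(f,g)\in H_\dagger$, then $f$ has compact sub-level sets, and there are $(f,g_n)\in H_{n,\dagger}$ with $g_n\to g$ uniformly on compact sets. The same holds for $H_\ddagger$ with super-level sets.
\item The comparison principle holds for $H_\dagger,H_\ddagger$, for one $\lambda_0>0$ and all $h\in C_b(X)$.
\end{enumerate}
Then there is a contractive pseudo-resolvent $R(\lambda)$ such that $R_n(\lambda)h_n\to R(\lambda)h$ buc whenever $\lambda>0$ and $h_n\to h$ buc. If $f$ lies in the uniform closure of the range of $R(1)$, $f_n\to f$ buc, $t_n\to t$ and $m_n\to\infty$, then
\[
R_n(t_n/m_n)^{m_n}f_n\to\lim_mR(t/m)^mf\qquad\text{buc}.
\]
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Spaces are completely regular and Hausdorff, and $\vn\cdot$ is the supremum norm. We fix a continuous surjection $\gamma:Y\to X$ and regard functions on $X$ as functions on $Y$ by composing with $\gamma$. We assume that a bounded function on $X$ is continuous if its restrictions to compact sets are, as is the case for metrizable $X$.

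A set $D\subseteq C_b(X)$ is \emph{quasi-closed} if its intersection with each closed ball is closed under uniform convergence on compact sets. It is \emph{quasi-dense} if each $h\in C_b(X)$ can be approximated uniformly on any compact set by functions $h'\in D$ with $\vn{h'}\le\vn h$.

Every notion and argument for subsolutions has a \emph{lower version} for supersolutions, obtained by changing signs. We mostly spell out the upper version only.

\subsection{Viscosity solutions}

The operator $H_\dagger$ is a set of pairs $(f,g)$. Here $f:X\to(-\infty,\infty]$ is continuous, bounded below and not identically infinite, and $g:Y\to[-\infty,\infty)$ is upper semi-continuous and bounded above. The operator $H_\ddagger$ consists of pairs $(f,g)$ for which $(-f,-g)$ is of this type.

\begin{definition}\label{def:visc}
Let $\lambda>0$ and $h\in C_b(X)$. A bounded function $u$ on $X$ is a \emph{subsolution} for $(\lambda,h)$ if for each $(f,g)\in H_\dagger$ there are $y_k\in Y$ with
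\begin{equation}\label{eq:sub}
(u-f)(y_k)\to\sup(u-f),\qquad\limsup_k\,(u-\lambda g-h)(y_k)\le0 .
\end{equation}
\emph{Supersolutions} are defined by the lower version for $H_\ddagger$. A \emph{viscosity solution} is a function that is both. The \emph{comparison principle} holds for $(\lambda,h)$ if every upper semi-continuous subsolution lies below every lower semi-continuous supersolution.
\end{definition}

It follows from \eqref{eq:sub} that
\begin{equation}\label{eq:test}
\sup(u-f)\le\sup(h-f+\lambda g).
\end{equation}
Thus comparison holds for $(\lambda,h)$ if some $(f,g)\in H_\dagger\cap H_\ddagger$ satisfies $f-\lambda g=h$. Part (b) of the next lemma is \cite[Lemma 7.8]{FK06}, see also \cite[Lemma 4.5]{Kr19}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item If $u\le u'$ are bounded and $\sup(u'-f)=\sup(u-f)$, then a sequence satisfying \eqref{eq:sub} for $u$ also satisfies it for $u'$. In particular, the upper semi-continuous regularization of a subsolution is a subsolution.
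\item Let $a,b$ be functions bounded above, with $\sup a>-\infty$. If $\sup a\le\sup(a+\eps b)$ for all small $\eps>0$, then there are points $y_k$ with $a(y_k)\to\sup a$ and $\liminf b(y_k)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $(u'-u)(y_k)\to0$, and regularizing $u$ does not change $\sup(u-f)$ because $f$ is continuous. In (b), choose $y_k$ with $(a+b/k)(y_k)\ge\sup a-k^{-2}$.
\end{proof}

\subsection{Converging sequences of spaces}

Consider spaces $X_n,\cX,\cY$, maps $\eta_n:X_n\to\cX$ and $\hat\eta_n:X_n\to\cY$, injective maps $\eta:X\to\cX$ and $\hat\eta:Y\to\cY$, and a continuous map $\hat\gamma:\cY\to\cX$ with $\hat\gamma\hat\eta_n=\eta_n$ and $\hat\gamma\hat\eta=\eta\gamma$. Let $K_n^q\subseteq X_n$ and $\hat K^q\subseteq Y$ be compact sets that increase with an index $q$ in a directed set $\cQ$. Put $K^q=\gamma(\hat K^q)$.

Let $x_n\in K_n^q$ for a fixed $q$, where $n$ runs through any infinite set. We write $x_n\to x$ if $\eta_n(x_n)\to\eta(x)$, and $x_n\rightsquigarrow y$ if $\hat\eta_n(x_n)\to\hat\eta(y)$. The latter implies $x_n\to\gamma(y)$. For a uniformly bounded sequence of functions $F_n$ on $X_n$, put
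\[
(\LIMSUP F_n)(x)=\sup\{\limsup F_n(x_n)\mid x_n\to x\},
\]
and define $\LIMINF F_n$ likewise. If the two agree, we write $\LIM F_n$. The following is assumed throughout.

\begin{assumption}\label{ass:spaces}
\begin{enumerate}[(a)]
\item Every sequence $x_n\in K_n^q$ has a subsequence with $x_n\rightsquigarrow y$ for some $y\in\hat K^q$.
\item For each compact $K\subseteq X$ there is a $q$ such that every $x\in K$ is the limit of a sequence $x_n\in K_n^q$ defined for all large $n$.
\item $B_n$ is a uniformly closed vector lattice of bounded functions on $X_n$ containing the constants. Every $h\in C_b(X)$ equals $\LIM h_n$ for some $h_n\in B_n$.
\end{enumerate}
\end{assumption}

By truncation we may take $\vn{h_n}\le\vn h$ in (c). If $X_n=X=Y$ is metrizable and $\cQ$ is the family of compact sets, $\LIM$ is buc convergence.

\begin{remark}
This is the setting of \cite{Kr19} with some regularity made explicit: continuity of the test functions $f$, the assumption on $X$, the sequential form of (b), and the lattice property in (c). We do not ask subsolutions to be Baire measurable, which is automatic for semi-continuous functions on a metrizable space. Our comparisons with \cite{Kr19} are meant under these conventions.
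\end{remark}

\begin{lemma}\label{lem:limit}
Let $F_n$ be uniformly bounded. Suppose that for all $q$ and $\delta>0$ there is a $w\in C_b(X)$ with $\limsup|F_n(x_n)-w(x)|\le\delta$ whenever $x_n\in K_n^q$ and $x_n\to x$. Then $\LIM F_n$ exists and is continuous.
\end{lemma}

\begin{proof}
Any two sequences with limit $x$ lie in $K_n^q$ for a common $q$, so $\LIM F_n$ exists. By Assumption \ref{ass:spaces}(b), it is a uniform limit of continuous functions on each compact set.
\end{proof}

\subsection{Operators}

A map $T$ is \emph{contractive} if $T0=0$ and $\sup(Th-Tk)\le\sup(h-k)$. Such a map preserves order, commutes with constants and does not increase the norm. A family of contractive maps $R(\lambda)$ is a \emph{contractive pseudo-resolvent} if, for $\mu<\lambda$,
\begin{equation}\label{eq:resid}
R(\lambda)h=R(\mu)\big(\theta h+(1-\theta)R(\lambda)h\big),\qquad\theta=\mu/\lambda .
\end{equation}
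The identity then also holds for $\mu>\lambda$. Indeed, call its two sides $f$ and $f'$. Applying it with the parameters interchanged gives $f'=R(\lambda)(h+(1-\theta^{-1})(f'-f))$, and hence $\vn{f'-f}\le(1-\theta^{-1})\vn{f'-f}$.

For a contractive pseudo-resolvent on $C_b(X)$, put
\[
\widehat H=\{(R(\lambda)h,\lambda^{-1}(R(\lambda)h-h))\mid\lambda>0,\ h\in C_b(X)\}.
\]
By \eqref{eq:resid}, $f=R(\mu)(f-\mu g)$ for all $(f,g)\in\widehat H$ and $\mu>0$. So $\widehat H$ is dissipative with resolvent $R$. By the Crandall-Liggett theorem \cite{CL71}, the uniform limit $\lim_mR(t/m)^mf$ exists for $f$ in the uniform closure of $\cD(\widehat H)$ and defines a strongly continuous contraction semigroup there.

\begin{definition}
Contractive maps $T_n:B_n\to B_n$ are \emph{asymptotically equi-continuous} if for all $q$ and $r,\delta>0$ there is a $\hat q$ with the following property. For large $n$, if $\vn h,\vn k\le r$ and $h=k$ on $K_n^{\hat q}$, then $|T_nh-T_nk|\le\delta$ on $K_n^q$.
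\end{definition}

Apply this with radius $3r$ to $h$ and $h\wedge(k+a)$, where $a=\sup_{K_n^{\hat q}}(h-k)$. We obtain a $\hat q$ such that for large $n$ and all $\vn h,\vn k\le r$,
\begin{equation}\label{eq:AE}
\sup_{K_n^q}(T_nh-T_nk)\le\delta+\sup_{K_n^{\hat q}}(h-k).
\end{equation}
In particular, $\LIM h_n=\LIM k_n$ implies $\LIM(T_nh_n-T_nk_n)=0$.

\subsection{Convergence of Hamiltonians}

\begin{definition}
Functions $f_n:X_n\to(-\infty,\infty]$ and $g_n:X_n\to[-\infty,\infty)$ form an \emph{approximating sequence} for $(f,g)\in H_\dagger$ if $\LIM f_n\wedge c=f\wedge c$ for all $c\in\bR$, and
\[
\limsup g_n(z_n)\le g(y)\qquad\text{whenever }z_n\rightsquigarrow y\text{ and }f(y)<\infty .
\]
The sequence is \emph{uniform} if $\sup_n\sup g_n<\infty$. It is \emph{confining} if for each $c$ there is a $q$ such that $\{f_n\le c\}\subseteq K_n^q$ for large $n$.
\end{definition}

The convergence of Hamiltonians in \cite[Definition 5.2]{Kr19} asks for uniform approximating sequences.

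\section{Barriers for Hamilton-Jacobi equations}\label{sec:barriers}

This section concerns the limiting equation alone. We assume here that $H_\dagger$ and $H_\ddagger$ contain $(0,0)$ and are invariant under adding constants to $f$. We also assume the following property and its lower version:
\begin{equation}\label{eq:max}
\text{for }(f,g)\in H_\dagger\text{ there are }y_k\text{ with }f(y_k)\to\inf f\text{ and }\liminf g(y_k)\ge0 .
\end{equation}
Fix $\lambda,\rho>0$, a function $h\in C_b(X)$ with $\vn h\le\rho$, and a weight $\omega:Y\to(0,\infty]$ with compact sub-level sets.

\begin{definition}
An \emph{upper barrier} for $(\lambda,h)$ is a finite set $\cW\subseteq H_\dagger$ containing $(\rho,0)$ whose \emph{envelope} $W=\min\{f\mid(f,g)\in\cW\}$ satisfies $W\ge-\rho$ and
\[
(f-\lambda g+\lambda\omega)(y)>h(y)\qquad\text{whenever }(f,g)\in\cW\text{ and }f(y)=W(y).
\]
\emph{Lower barriers} are defined by the lower version.
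\end{definition}

Envelopes are continuous and bounded by $\rho$. Because of the weight, the inequality holds automatically outside a compact set. This is what allows barriers to be finite.

\begin{proposition}\label{prop:perron}
Suppose that the comparison principle holds for $(\lambda,h)$. For every compact $K\subseteq X$ and $\delta>0$ there are an upper and a lower barrier whose envelopes satisfy $W^+\le W^-+\delta$ on $K$.
\end{proposition}

\begin{proof}
The set $\{(\rho,0)\}$ is an upper barrier, and so is any finite union of upper barriers. Let $w$ be the infimum of all their envelopes. It is upper semi-continuous and $|w|\le\rho$. We show that $w$ is a subsolution.

Let $(f,g)\in H_\dagger$. Adding a constant, we may assume $\sup(w-f)=0$, so that $f\ge w\ge-\rho$. If $\inf f=-\rho$, the sequence in \eqref{eq:max} satisfies $w(y_k)\to-\rho$ and therefore \eqref{eq:sub}.

Now let $\inf f>-\rho$, and suppose that no sequence satisfies \eqref{eq:sub}. Then there is an $\eps>0$ such that $\tilde f:=f-\eps\ge-\rho$, and such that $w-\lambda g-h>\eps$ at all points where $\tilde f\le w$. At those points $\tilde f-\lambda g\ge w-\eps-\lambda g>h$. Hence $w<\tilde f$ on the set
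\[
C=\{y\in Y\mid(\tilde f-\lambda g+\lambda\omega)(y)\le h(y)\}.
\]
This set is closed and lies in a sub-level set of $\omega$, so it is compact. Taking a finite union, we find an upper barrier $\cW$ with $W<\tilde f$ on $C$. The pair $(\tilde f,g)$ can attain the minimum in $\cW\cup\{(\tilde f,g)\}$ only outside $C$, so this set is again an upper barrier. Thus $w\le f-\eps$, which contradicts $\sup(w-f)=0$.

By the lower version, the supremum of the envelopes of all lower barriers is a lower semi-continuous supersolution. By comparison it lies above $w$. So for each $x\in K$ there are barriers with $W^+<W^-+\delta$ near $x$. Cover $K$ by finitely many such neighbourhoods and take unions.
\end{proof}

\section{Convergence of resolvents}\label{sec:res}

In this section $R_n(\lambda)$ are contractive pseudo-resolvents on $B_n$. We say that $R_n(\lambda)$ \emph{converges} if $\LIM R_n(\lambda)h_n$ exists and is continuous whenever $h_n\in B_n$ and $\LIM h_n\in C_b(X)$. Interlacing two sequences shows that the limit depends only on $h=\LIM h_n$. We denote it by $R(\lambda)h$.

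\begin{condition}\label{cond:res}
There are operators $H_{n,\dagger},H_{n,\ddagger}$ on $X_n$ for which $R_n(\lambda)k$ satisfies \eqref{eq:sub} with right-hand side $k$, and its lower version, for all $\lambda>0$ and $k\in B_n$. One of the following holds, together with its lower version.
\begin{enumerate}
\item[(C)] Each pair in $H_\dagger$ has a confining approximating sequence in $H_{n,\dagger}$.
\item[(E)] Each pair in $H_\dagger$ has a uniform approximating sequence in $H_{n,\dagger}$, with $(f_n-\eps g_n)\wedge c\in B_n$ for all $\eps,c>0$. For one value of $\lambda$, the maps $R_n(\lambda)$ are asymptotically equi-continuous.
\end{enumerate}
\end{condition}

Condition 5.5 of \cite{Kr19} implies case (E). The subsolution property is stated there for the regularization of $R_n(\lambda)k$. That gives \eqref{eq:test} for $R_n(\lambda)k$, and hence our form by \eqref{eq:resid} and Lemma \ref{lem:basic}(b).

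\begin{theorem}\label{thm:res}
Let Condition \ref{cond:res} hold. Suppose that for one $\lambda_0>0$ the comparison principle holds for all $(\lambda_0,h)$ with $h\in D$, where $D=C_b(X)$ in case (C) and $D$ is quasi-dense in case (E). Then $R_n(\lambda)$ converges for every $\lambda>0$. The limit is a contractive pseudo-resolvent, and $R(\lambda)h$ is a viscosity solution for all $\lambda>0$ and $h\in C_b(X)$.
\end{theorem}

Both cases lead to the same one-sided inequality at the test functions. Call the pseudo-resolvents \emph{consistent} with $H_\dagger,H_\ddagger$ if
\begin{equation}\label{eq:cons}
\sup_X\big(\LIMSUP R_n(\eps)k_n-f\big)\le\sup_Y\big(\LIMSUP k_n-f+\eps g\big)
\end{equation}
for all $(f,g)\in H_\dagger$, $\eps>0$ and uniformly bounded $k_n\in B_n$, and if the lower version holds too.

\begin{theorem}\label{thm:iff}
The following are equivalent.
\begin{enumerate}[(a)]
\item The pseudo-resolvents are consistent with some $H_\dagger,H_\ddagger$ for which the comparison principle holds for one $\lambda_0$ and all $h\in C_b(X)$.
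\item $R_n(\lambda)$ converges for one $\lambda$.
\item $R_n(\lambda)$ converges for all $\lambda$, and the limit is a contractive pseudo-resolvent.
\end{enumerate}
\end{theorem}

The next proposition is the Barles-Perthame argument in the form of \cite[Proposition 5.8]{Kr19}, with its two steps separated.

\begin{proposition}\label{prop:BP}
\begin{enumerate}[(a)]
\item Condition \ref{cond:res} implies consistency.
\item Assume consistency and let $\LIM h_n=h\in C_b(X)$. Then $\LIMSUP R_n(\lambda)h_n$ is a subsolution and $\LIMINF R_n(\lambda)h_n$ is a supersolution for $(\lambda,h)$. If comparison holds for $(\lambda,h)$, they coincide and are continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\vn{k_n}\le\rho$ and $u_n=R_n(\eps)k_n$, and let $S$ be the right-hand side of \eqref{eq:cons}. Let $x_n\to x$ with $f(x)<\infty$ and with $u_n(x_n)$ convergent. We must show that $\lim u_n(x_n)-f(x)\le S$.

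In case (C), the subsolution property gives $z_n\in X_n$ with
\[
(u_n-f_n)(x_n)\le(u_n-f_n)(z_n)+\tfrac1n\le(k_n-f_n+\eps g_n)(z_n)+\tfrac2n .
\]
The first inequality bounds $f_n(z_n)$ from above. So $z_n\in K_n^q$ for some $q$, and along a subsequence $z_n\rightsquigarrow y$ with $f(y)<\infty$. Passing to the limit gives the claim.

In case (E), we first extend asymptotic equi-continuity from a value $\mu$ to any $\lambda>\mu/2$. Put $\theta=\mu/\lambda$, so that $|1-\theta|<1$. Let $\vn h,\vn k\le r$ and write $\Delta_q=\sup_{K_n^q}|R_n(\lambda)h-R_n(\lambda)k|$. By \eqref{eq:resid} and \eqref{eq:AE}, there is a $\hat q$ such that $\Delta_q\le\delta+|1-\theta|\Delta_{\hat q}$ for large $n$ if $h=k$ on $K_n^{\hat q}$. Iterate this finitely often and use the bound $2r$ in the last step. This proves asymptotic equi-continuity at $\lambda$, and by repetition at every positive value.

The functions $k_n'=(f_n-\eps g_n)\wedge c$ are uniformly bounded, and $R_n(\eps)k_n'\le f_n$ by \eqref{eq:test}. So \eqref{eq:AE} gives, for large $n$,
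\[
(u_n-f_n)(x_n)\le\delta+\max\Big\{\rho-c,\ \sup_{K_n^{\hat q}}(k_n-f_n+\eps g_n)\Big\}.
\]
The limit superior of the last supremum is at most $S$. To see this, take near-maximizers $z_n\rightsquigarrow y$, and note that the values tend to $-\infty$ if $f(y)=\infty$. Let $\delta\to0$ and $c\to\infty$.

(b) Let $F_n=R_n(\lambda)h_n$ and $F=\LIMSUP F_n$. For $\eps<\lambda$ we have $F_n=R_n(\eps)k_n$ with $k_n=F_n-\eps(F_n-h_n)/\lambda$. By \eqref{eq:cons},
\[
\sup(F-f)\le\sup\Big(F-f+\eps\Big(g-\frac{F-h}\lambda\Big)\Big).
\]
So $F$ is a subsolution by Lemma \ref{lem:basic}(b). For the last claim, apply the comparison principle to the regularizations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Proposition \ref{prop:BP}(b) shows that (a) implies (b).

Suppose that $R_n(\mu)$ converges. Let $\lambda>\mu/2$ and $\theta=\mu/\lambda$. By \eqref{eq:resid}, $R_n(\lambda)h_n$ is the fixed point of $w\mapsto R_n(\mu)(\theta h_n+(1-\theta)w)$, a contraction with constant $|1-\theta|<1$. Each iterate started at $h_n$ has a continuous $\LIM$, and the iterates converge in norm uniformly in $n$. So $R_n(\lambda)$ converges, and repetition reaches all $\lambda>0$. The identity \eqref{eq:resid} passes to the limit. So does contractivity, since $h\le k+c$ can be approximated with $h_n\le k_n+c$. This proves (c).

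Assume (c) and take $H_\dagger=H_\ddagger=\widehat H$. Comparison holds for all $(\lambda,h)$ by \eqref{eq:test}. Let $S$ be the right-hand side of \eqref{eq:cons} and $h=f-\eps g+S$. If $\LIM h_n=h$, then $\LIM(k_n\vee h_n)=h$. Hence $\LIMSUP R_n(\eps)k_n\le R(\eps)h=f+S$, which proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
By Theorem \ref{thm:iff} and Proposition \ref{prop:BP}, it suffices to show that $R_n(\lambda_0)$ converges. In case (C) this is Proposition \ref{prop:BP}(b).

In case (E), let $\LIM h_n=h$ with $\vn{h_n}\le r$. Given $q$ and $\delta$, take $\hat q$ as in \eqref{eq:AE} for $R_n(\lambda_0)$. Choose $h'\in D$ with $|h-h'|\le\delta$ on $K^{\hat q}$, and $h_n'$ with $\LIM h_n'=h'$, all bounded by $r$. Then
\[
\limsup_n\sup_{K_n^q}|R_n(\lambda_0)h_n-R_n(\lambda_0)h_n'|\le2\delta .
\]
Since $R_n(\lambda_0)h_n'$ has a continuous $\LIM$, Lemma \ref{lem:limit} applies.
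\end{proof}

\section{Convergence of semigroups}\label{sec:semi}

\subsection{Convergence without resolvents}

\begin{condition}\label{cond:semi}
The $V_n(t)$, $t\ge0$, are semigroups of contractive maps on $B_n$ for which the following statements and their lower versions hold.
\begin{enumerate}[(a)]
\item Each $(f,g)\in H_\dagger$ has an approximating sequence $(f_n,g_n)$ and a constant $G$ such that, for all $n$ and $c>0$, we have $f_n\wedge c\in B_n$ and
\begin{align*}
V_n(\sigma)(f_n\wedge c)&\le f_n+\sigma G&&\text{on }X_n,\text{ for all }\sigma>0,\\
V_n(\sigma)(f_n\wedge c)&\le f_n+\sigma\big(g_n\vee(-c)\big)+o(\sigma)&&\text{uniformly on each }K_n^q,\text{ as }\sigma\downarrow0 .
\end{align*}
The error term need not be uniform in $n$.
\item For all $q$ and $r,T,\delta>0$ there is a $\hat q$ with the following property. For large $n$, if $t\le T$, $\vn h,\vn k\le r$ and $h=k$ on $K_n^{\hat q}$, then
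\[
|V_n(t)h-V_n(t)k|\le\delta\vn{h-k}\qquad\text{on }K_n^q .
\]
\item Either $\hat q$ in (b) can be chosen independently of $r$, or there is one constant $C_0\ge0$ such that all sequences in (a) satisfy $\inf f_n\ge\inf f-C_0$.
\end{enumerate}
\end{condition}

Part (a) says that $g_n$ is an upper bound for the generator of $V_n$ at $f_n$. The equi-continuity assumed in \cite[Theorem 6.1]{Kr19} gives (b) and the first alternative in (c).

Allowing $\hat q$ to depend on $r$ is useful for large deviations. If $h=k$ on $K$ and $\vn h,\vn k\le r$, then differentiating along the segment from $k$ to $h$ gives, for any random variable $Z$,
\[
\left|\tfrac1n\log\mathbb Ee^{nh(Z)}-\tfrac1n\log\mathbb Ee^{nk(Z)}\right|\le\vn{h-k}\,e^{2nr}\,\mathbb P(Z\notin K).
\]
Such a bound survives infima and suprema over controls. So (b) also holds for the non-convex value functions of risk-sensitive games, if the controlled processes are exponentially tight at fixed times, uniformly in the controls, in $t\le T$ and in starting points from $K_n^q$.

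Let $\cD$ be the set of $f\in C_b(X)$ that have \emph{no initial layer}, meaning that
\begin{equation}\label{eq:layer}
\LIM V_n(t_n)f_n=f\qquad\text{whenever }t_n\to0,\ f_n\in B_n\text{ and }\LIM f_n=f .
\end{equation}
By (b) and \eqref{eq:AE}, it is enough to check this for one sequence $f_n$.

\begin{theorem}\label{thm:main}
Let Condition \ref{cond:semi} hold. Suppose that there is a set $\Lambda\subseteq(0,1]$ with $\inf\Lambda=0$ such that, for each $\lambda\in\Lambda$, the comparison principle holds for all $h$ in a quasi-dense set $D_\lambda$. Then there is a semigroup of contractive maps $V(t):\cD\to\cD$ such that
\begin{equation}\label{eq:conv}
\LIM V_n(t_n)f_n=V(t)f\qquad\text{whenever }t_n\to t,\ f_n\in B_n\text{ and }\LIM f_n=f\in\cD .
\end{equation}
The function $(t,x)\mapsto V(t)f(x)$ is a viscosity solution of the Cauchy problem for $H_\dagger,H_\ddagger$, in the sense of Lemma \ref{lem:cauchy} and its lower version.
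\end{theorem}

Since \eqref{eq:layer} is the case $t=0$ of \eqref{eq:conv}, no larger domain is possible. Section \ref{sec:density} gives criteria for $\cD=C_b(X)$.

We add $(0,0)$ to $H_\dagger$ and $H_\ddagger$, and close both under adding constants to $f$. This preserves Condition \ref{cond:semi} and the comparison principle. The main estimate compares a solution with a finite minimum of test functions that may have a large defect far away. It uses the following data.

Let $\LIM k_n=k\in C_b(X)$ with $\vn{k_n}\le\rho$, and put $u_n(t)=V_n(t)k_n$. Fix $q_0\in\cQ$, $T>0$, $r_0\ge\rho$ and $\delta_*>0$. Choose $q_0\le q_1\le q_2\le\cdots$ such that, for $m\ge1$, Condition \ref{cond:semi}(b) holds with
\begin{equation}\label{eq:qm}
q=q_0,\qquad\hat q=q_m,\qquad\delta=2^{-m}\delta_* .
\end{equation}
Here we take all $r$ in the first alternative of (c), and $r=r_0+C_0$ in the second. For $m\ge0$ and $t\in[0,T]$, let $u^m(t,x)$ be the supremum of $\limsup u_n(t_n)(x_n)$ over $t_n\to t$ in $[0,T]$ and $x_n\to x$ with $x_n\in K_n^{q_m}$.

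\begin{proposition}\label{prop:duhamel}
Consider finitely many $(f_i,g_i)\in H_\dagger$ and $b_i\in C^1[0,T]$. Put $\phi_i(t,x)=f_i(x)+b_i(t)$ and $\phi=\min_i\phi_i$. Let $0<d_1\le d_2\le\cdots$ be continuous on $[0,T]$ with $\min d_m\to\infty$. Suppose that $\phi\ge-r_0$, that $\phi(0,\cdot)>k$, and that for all $i$ and $m\ge1$,
\begin{equation}\label{eq:defect}
g_i(y)-b_i'(t)<d_m(t)\quad\text{whenever }y\in\hat K^{q_m}\text{ and }\phi_i(t,y)=\phi(t,y)\le u^m(t,y).
\end{equation}
Then
\[
u^0\le\phi+\int_0^T\Big(d_1(s)+\delta_*\sum_{m\ge1}2^{-m}d_{m+1}(s)\Big)\dd s .
\]
\end{proposition}

\begin{proof}
Take $(f_{i,n},g_{i,n})$ and $G_i$ from Condition \ref{cond:semi}(a), and let $c>\rho+\max_i(\vn{b_i}+\vn{b_i'})$. Define
\[
a_n(t)=u_n(t)\wedge\min_i\big(f_{i,n}\wedge c+b_i(t)\big)\in B_n .
\]
The truncation at $c$ does not change this minimum. The $a_n(t)$ are uniformly bounded, and in the second alternative of (c) they are bounded by $r_0+C_0$.

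Let $t_n\to t$, and let $x_n\to x$ with $x_n\in K_n^{q_0}$. Since $\phi(0,\cdot)>k$, Assumption \ref{ass:spaces}(a) shows that for each $q$ we have $a_n(0)=k_n$ on $K_n^q$ for large $n$. So $(u_n(t_n)-V_n(t_n)a_n(0))(x_n)\to0$. Also $\limsup a_n(t_n)(x_n)\le\phi(t,x)$. It remains to estimate $V_n(t_n)a_n(0)-a_n(t_n)$ on $K_n^{q_0}$, and we may assume $t_n>0$.

\emph{Step 1: the error in one time step.} Choose $m_0$ with $d_{m_0}\ge\max_i(G_i+\vn{b_i'})$. Choose $\sigma=\sigma_n\le1/n$ such that $t_n/\sigma$ is an integer and the error terms in Condition \ref{cond:semi}(a) are at most $\sigma/n$ on $K_n^{q_{m_0}}$. For $s\in[0,t_n-\sigma]$, put
\[
e_n(s)=V_n(\sigma)a_n(s)-a_n(s+\sigma).
\]
By monotonicity, $V_n(\sigma)a_n(s)\le u_n(s+\sigma)$. So at a point $z$ where $e_n(s)>0$, there is an $i$ with
\begin{equation}\label{eq:active}
a_n(s+\sigma)(z)=f_{i,n}(z)+b_i(s+\sigma).
\end{equation}
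Using monotonicity again, at this point
\[
e_n(s)\le V_n(\sigma)(f_{i,n}\wedge c)-f_{i,n}-\big(b_i(s+\sigma)-b_i(s)\big).
\]
Hence $e_n(s)\le\sigma d_{m_0}(s)$ on all of $X_n$. We claim that for large $n$,
\begin{equation}\label{eq:layers}
e_n(s)\le\sigma d_m(s)\quad\text{on }K_n^{q_m},\qquad\text{for all }s\text{ and }1\le m<m_0 .
\end{equation}
Otherwise, along a subsequence, \eqref{eq:layers} fails for a fixed $m$ at times $s_n\to s$ and points $z_n\rightsquigarrow y\in\hat K^{q_m}$, and \eqref{eq:active} holds with a fixed $i$. In the limit, \eqref{eq:active} gives $\phi_i(s,y)=\phi(s,y)\le u^m(s,y)$, and in particular $f_i(y)<\infty$. The failure of \eqref{eq:layers} gives $g_i(y)\vee(-c)-b_i'(s)\ge d_m(s)>0$. As $c>\vn{b_i'}$, this contradicts \eqref{eq:defect}.

\emph{Step 2: summing the errors.} Fix $s$ and write
\[
v=V_n(\sigma)a_n(s),\qquad w=a_n(s+\sigma),\qquad v_m=v\wedge(w+\sigma d_m(s)).
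\]
Then $v_{m_0}=v$ and $v_1\le w+\sigma d_1(s)$. For $m<m_0$ we have $\vn{v_{m+1}-v_m}\le\sigma d_{m+1}(s)$, and $v_{m+1}=v_m$ on $K_n^{q_m}$ by \eqref{eq:layers}. All $v_m$ lie between $v\wedge w$ and $v$, so \eqref{eq:qm} applies to them. For large $n$ and all $\tau\le T$ it follows that, on $K_n^{q_0}$,
\[
V_n(\tau)v-V_n(\tau)w\le\sigma\Big(d_1(s)+\delta_*\sum_{m<m_0}2^{-m}d_{m+1}(s)\Big).
\]
Take $\tau=t_n-s-\sigma$ and sum over $s=0,\sigma,\dots,t_n-\sigma$. The left-hand sides telescope to $V_n(t_n)a_n(0)-a_n(t_n)$, and the right-hand sides form a Riemann sum.
\end{proof}

Let $u$ be defined like $u^m$, but using all sequences $x_n\to x$.

\begin{lemma}\label{lem:cauchy}
The function $u$ is a viscosity subsolution of the Cauchy problem in the following sense. Let $(f,g)\in H_\dagger$ and $b\in C^1[0,T]$, and suppose that $\mu:=\sup(u-f-b)>\sup(k-f)-b(0)$. Then there are $(t_j,y_j)$ with
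\[
(u-f-b)(t_j,y_j)\to\mu,\qquad\liminf_j\big(g(y_j)-b'(t_j)\big)\ge0 .
\]
In particular, \eqref{eq:max} holds.
\end{lemma}

\begin{proof}
Otherwise there is a $\beta>0$ such that $\phi=f+b+\mu-\beta$ satisfies $\phi(0,\cdot)>k$, and $g-b'<0$ wherever $\phi\le u$. Apply Proposition \ref{prop:duhamel} to this single function, with $r_0$ large, $\delta_*=1$ and $d_m=\eps m$. It gives $u^0\le\phi+4\eps T$. Since $q_0$ and $\eps$ are arbitrary, $u\le\phi$, which contradicts the definition of $\mu$.

For \eqref{eq:max}, take $k_n=0$ and $b(t)=-\beta t$. We obtain points with $f(y_j)\to\inf f$ and $\liminf g(y_j)\ge-\beta$, for every $\beta>0$. Now take a diagonal sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\LIM f_n=f\in\cD$, with $\vn{f_n}\le\rho$ and $\rho\ge1$. Fix $t>0$, $q_0\in\cQ$ and $\eps\in(0,1)$. Choose $q_m$ as in \eqref{eq:qm} with $k_n=f_n$, $T=t+1$, $r_0=\rho$ and $\delta_*=\eps^2$. The weight
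\[
\omega(y)=\eps\inf\{m\ge1\mid y\in\hat K^{q_m}\}\in[\eps,\infty]
\]
has compact sub-level sets.

\emph{Step 1: the time steps.} There is an $s_*>0$ such that
\begin{equation}\label{eq:short}
\limsup_n\ \sup_{\tau\le s_*}\ \sup_{K_n^{q_1}}|V_n(\tau)f_n-f_n|\le\eps .
\end{equation}
Otherwise we could find times $\tau_n\to0$ and convergent points violating \eqref{eq:layer}. Choose $\lambda_1\in\Lambda$ so small that $s:=\lambda_1/\eps$ satisfies $3s<s_*\wedge t$. Put $M=3\rho/s^2$, and choose $\lambda\in\Lambda$ with $M\lambda T\le\eps$. Let $\lambda_j=\lambda$ for $j\ge2$. For $j\ge0$ define
\[
s_j=s+\sum_{i\le j}\lambda_i,\qquad b_j(\tau)=\eps+M\Big((\tau-s_j)^2+\sum_{i\le j}\lambda_i^2\Big).
\]
Choose $L\ge1$ with $s_L\le t<s_L+\lambda$. Direct computation gives
\begin{equation}\label{eq:b}
b_j+\lambda_jb_j'=b_{j-1},\qquad b_j(0)\ge3\rho,\qquad b_L(t)\le\eps+3\rho\eps^2+M\lambda T\le5\rho\eps .
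\end{equation}

\emph{Step 2: a chain of barriers.} Let $K_j$ be the compact set $K^{q_0}\cup\gamma(\{\lambda_{j+1}\omega\le2\rho\})$. Starting from $W_0^\pm=f$, we construct continuous functions $W_j^\pm$, bounded by $\rho$, with
\begin{equation}\label{eq:close}
W_j^+\le W_j^-+\lambda_{j+1}\eps\qquad\text{on }K_j .
\end{equation}
Given $W_{j-1}^\pm$, choose $h_j\in D_{\lambda_j}$ with $\vn{h_j}\le\rho$ and $|h_j-W_{j-1}^+|\le\lambda_j\eps$ on $K_{j-1}$. Then, on all of $Y$,
\[
W_{j-1}^+-2\lambda_j\omega\le h_j\le W_{j-1}^-+2\lambda_j\omega .
\]
Where $\lambda_j\omega\le2\rho$ this follows from \eqref{eq:close}, and elsewhere from the bounds by $\rho$. By Lemma \ref{lem:cauchy} we may apply Proposition \ref{prop:perron}. It gives barriers $\cW_j^\pm$ for $(\lambda_j,h_j)$ whose envelopes $W_j^\pm$ satisfy \eqref{eq:close}. For $(\tilde f,g)\in\cW_j^+$ we obtain
\begin{equation}\label{eq:step}
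g(y)<\frac{W_j^+(y)-W_{j-1}^+(y)}{\lambda_j}+3\eps m\qquad\text{if }y\in\hat K^{q_m}\text{ and }\tilde f(y)=W_j^+(y).
\end{equation}
The lower version holds for $\cW_j^-$.

\emph{Step 3: comparison with the solution.} We apply Proposition \ref{prop:duhamel} to the functions $\tilde f+b_j$, where $1\le j\le L$ and $(\tilde f,g)\in\cW_j^+$. Their minimum is
\[
\phi=\min_{1\le j\le L}(W_j^++b_j).
\]
We have $\phi\ge-\rho$ and $\phi(0,\cdot)\ge2\rho>f$. Suppose that $\tilde f+b_j=\phi\le u^m$ at $(\tau,y)$, with $y\in\hat K^{q_m}$. Then $\tilde f(y)=W_j^+(y)$.

If $j\ge2$, minimality gives $W_j^+-W_{j-1}^+\le b_{j-1}-b_j=\lambda_jb_j'$ at this point. So $g-b_j'<3\eps m$ by \eqref{eq:step}.

For $j=1$, choose a continuous $\chi:[0,T]\to[0,1]$ that equals $1$ on $[0,2s]$ and vanishes beyond $3s$. Put $\chi_1=0$ and $\chi_m=\chi$ for $m\ge2$. Then
\[
u^m(\tau,\cdot)\le f+b_0(\tau)+2\rho\chi_m(\tau).
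\]
For $\tau\ge2s$ this holds because $b_0\ge3\rho$. For $\tau\le2s$ it follows from \eqref{eq:short} if $m=1$, and it is trivial if $m\ge2$. Hence $W_1^+-f\le\lambda_1b_1'+2\rho\chi_m$ at our point.

So \eqref{eq:defect} holds in all cases with $d_m=3\eps m+2\rho\chi_m/\lambda_1$. The integral in Proposition \ref{prop:duhamel} is at most
\[
3\eps T+\eps^2\big(9\eps T+6\rho s/\lambda_1\big)\le(12T+6\rho)\eps .
\]

\emph{Step 4: conclusion.} Put $\kappa=(12T+11\rho)\eps$. Let $t_n\to t$, and let $x_n\to x$ with $x_n\in K_n^{q_0}$. By Step 3, its lower version and \eqref{eq:b},
\[
W_L^-(x)-\kappa\le\liminf V_n(t_n)f_n(x_n)\le\limsup V_n(t_n)f_n(x_n)\le W_L^+(x)+\kappa .
\]
Since $x\in K^{q_0}$, we have $W_L^+(x)\le W_L^-(x)+\eps$ by \eqref{eq:close}. As $q_0$ and $\eps$ are arbitrary, Lemma \ref{lem:limit} shows that $\LIM V_n(t_n)f_n$ exists and is continuous. By interlacing, it depends only on $t$ and $f$. Call it $V(t)f$, and put $V(0)f=f$.

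For $\sigma_n\to0$ we have $\LIM V_n(\sigma_n)V_n(t)f_n=V(t)f$, so $V(t)f\in\cD$. The semigroup property and contractivity now pass to the limit. The last claim is Lemma \ref{lem:cauchy}.
\end{proof}

\subsection{Convergence without equi-continuity}

We return to the pseudo-resolvents of Section \ref{sec:res}. In case (E), Theorem \ref{thm:res} can replace \cite[Theorem 5.7]{Kr19} in the proof of \cite[Theorem 6.1]{Kr19}, so a single $\lambda$ suffices there too. In case (C), no hypothesis on the semigroups is needed.

\begin{theorem}\label{thm:conf}
Assume the hypotheses of Theorem \ref{thm:res} in case (C). Let $V(t)$ be the Crandall-Liggett semigroup of the limit $R$, and let $f$ lie in the uniform closure of $\cD(\widehat H)$. If $f_n\in B_n$, $\LIM f_n=f$, $0<t_n\to t$ and $m_n\to\infty$, then
\[
\LIM R_n(t_n/m_n)^{m_n}f_n=V(t)f .
\]
In particular, $\LIM V_n(t_n)f_n=V(t)f$ whenever $V_n(t_n)f_n$ is the pointwise limit of $R_n(t_n/m)^mf_n$ as $m\to\infty$.
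\end{theorem}

\begin{proof}
The second claim follows from the first by choosing $m_n$ large, depending on the given points $x_n\to x$. For the first, contractivity allows us to assume $f=R(\lambda_0)h$ with $h\in C_b(X)$. We prove the upper bound.

Let $\vn{f_n}\le\rho$ with $\rho>0$. Put $\tau_n=t_n/m_n$, $u_{n,j}=R_n(\tau_n)^jf_n$, $C=(\rho+\vn h)/\lambda_0$, and
\[
W_n=\max_{0\le j\le m_n}(u_{n,j}-Cj\tau_n)\in B_n .
\]
Then $f_n\le W_n\le\rho$.

\emph{Step 1: $\LIM W_n=f$.} As $f$ is a supersolution for $(\lambda_0,h)$, it suffices to show that $W=\LIMSUP W_n$ is a subsolution. Let $(\varphi,g)\in H_\dagger$ have the confining approximating sequence $(\varphi_n,g_n)$, and put $\mu=\sup(W-\varphi)$. If $\mu=\sup(f-\varphi)$, Lemma \ref{lem:basic}(a) gives \eqref{eq:sub}.

Otherwise, let $\delta>0$ satisfy $\mu-\delta>\sup(f-\varphi)$. Let $j=j_n$ maximize
\[
p_{n,j}=\sup(u_{n,j}-\varphi_n)-Cj\tau_n .
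\]
Along a subsequence, $p_{n,j_n}>\mu-\delta$. By confinement, points where $f_n-\varphi_n>\mu-\delta$ would cluster at a point where $f-\varphi\ge\mu-\delta$. So $j_n\ge1$ for large $n$. The subsolution property of $u_{n,j}=R_n(\tau_n)u_{n,j-1}$ gives $z_n$ with
\[
(u_{n,j}-\varphi_n)(z_n)\ge\sup(u_{n,j}-\varphi_n)-\frac{\tau_n}n,\qquad(u_{n,j}-u_{n,j-1}-\tau_ng_n)(z_n)\le\frac{\tau_n}n .
\]
Together with $p_{n,j-1}\le p_{n,j}$, this yields $g_n(z_n)\ge C-2/n$. Also $(W_n-\varphi_n)(z_n)\ge\mu-\delta-\tau_n/n$, so $\varphi_n(z_n)$ is bounded above. Along a further subsequence $z_n\rightsquigarrow y$, with $(W-\varphi)(y)\ge\mu-\delta$ and $g(y)\ge C$. By the choice of $C$ we have $(W-\lambda_0g-h)(y)\le0$. Letting $\delta\to0$ proves \eqref{eq:sub}.

\emph{Step 2: a one-sided Crandall-Liggett estimate.} If $t=0$, the bound follows from $u_{n,m_n}\le W_n+Ct_n$. Let $0<s<t$ and $\lambda>0$. Write $\tau=\tau_n$ and $a_{j,l}=\sup(u_{n,j}-R_n(\lambda)^lW_n)$. Express both functions through $R_n(\lambda\tau/(\lambda+\tau))$ by \eqref{eq:resid}, and use contractivity. This gives
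\[
(\lambda+\tau)a_{j,l}\le\lambda a_{j-1,l}+\tau a_{j,l-1},\qquad a_{j,0}\le Cj\tau,\qquad a_{0,l}\le2\rho .
\]
With $M=2\rho/s^2$, the numbers
\[
\beta_{j,l}=Cs+\frac{C^2}{4M}+M\big((j\tau-l\lambda-s)^2+j\tau^2+l\lambda^2\big)
\]
satisfy the recursion with equality and dominate both boundary values. So $a_{j,l}\le\beta_{j,l}$ by induction. Take $j=m_n$ and $\lambda=(t-s)/l$. By Step 1 and Theorem \ref{thm:res},
\[
\LIMSUP u_{n,m_n}\le R\left(\tfrac{t-s}l\right)^lf+Cs+\frac{C^2s^2}{8\rho}+\frac{Mt^2}l .
\]
Let $l\to\infty$ and then $s\to0$.
\end{proof}

\section{Density of the domain}\label{sec:density}

The domain in Theorem \ref{thm:main} is large as soon as the test functions can pin down functions from above and below.

\begin{proposition}\label{prop:density}
Under Condition \ref{cond:semi}, the set $\cD$ is quasi-closed. It contains every $h\in C_b(X)$ that satisfies, pointwise,
\[
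h=\inf\{f\in\cD(H_\dagger)+\bR\mid f\ge h\}=\sup\{f\in\cD(H_\ddagger)+\bR\mid f\le h\}.
\]
In particular, $\cD\supseteq\cD(H_\dagger)\cap\cD(H_\ddagger)\cap C_b(X)$, and $\cD=C_b(X)$ if the displayed identity holds on a quasi-dense set.
\end{proposition}

\begin{proof}
Let $t_n\to0$ and $\LIM h_n=h$. The maps $V_n(t_n)$ satisfy \eqref{eq:AE}. Suppose that $h$ is approximated on compact sets by functions $h'\in\cD$ from a fixed ball. Choosing $h'$ within $\delta$ of $h$ on $K^{\hat q}\cup K^q$, we get $\limsup|V_n(t_n)h_n(x_n)-h(x)|\le3\delta$ for $x_n\to x$ in $K_n^q$. So $h\in\cD$.

Now let $f\ge h$ be an upper test function and let $c>\vn h$. Then $\LIM(h_n\wedge f_n\wedge c)=h$. By \eqref{eq:AE} and Condition \ref{cond:semi}(a),
\[
\LIMSUP V_n(t_n)h_n\le\LIMSUP V_n(t_n)(f_n\wedge c)\le f .
\]
Take the infimum over $f$, and combine this with the lower version.
\end{proof}

\section{Counterexamples}\label{sec:examples}

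Below, $X_n=X=Y$ is countable and discrete, $B_n=C_b(X)$, and $\LIM$ is buc convergence. Operators vanish at all points where no value is given.

Except in Example \ref{ex:form}(ii), $H_nf(x)$ is a Lipschitz, non-decreasing function of finitely many differences $f(y)-f(x)$, it is zero for all but finitely many $x$, and $H_n0=0$. Such an operator has a contractive resolvent. The flow of $\dot u=H_nu$ is a contractive semigroup with generator $H_n$.

We write $\Sign$ for the sign function with $\Sign0=[-1,1]$. The multi-valued operators are modelled on an example of Crandall and Liggett \cite{CL71b}.

\begin{example}[The semigroups converge to the right limit and the resolvents do not]\label{ex:res}
Let $X=\{0,1,2,\dots\}$. Let $\psi\ge0$ be smooth, non-zero and supported in $[1,2]$, with $|\psi'|\le\tanh'(2)$. For $n\ge2$ and $p=n(f(1)-f(0))$, put
\[
H_nf(0)=\tanh p+\psi(p)\tanh(f(n)-f(0)),\qquad H_nf(1)=-\tanh p .
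\]
Let $H$ consist of the pairs with $g(0)=-g(1)\in\Sign(f(1)-f(0))$. Each is a buc limit of pairs $(f_n,H_nf_n)$: put $f_n(n)=f(0)$ and, if $f(0)=f(1)$, put $f_n(1)=f(0)+p_n/n$ with $p_n=o(n)$ and $\tanh p_n\to g(0)$. The equation $f-\lambda Hf\ni h$ always has a classical solution $R(\lambda)h$, so comparison holds.

Along the flow, $|p|$ is non-increasing and $\dot p\le-n$ on $[1,2]$. So $\psi(p)\ne0$ for a total time of at most $1/n$. The linearized equation is a Markov chain that jumps to $n$ at rate at most $\psi(p)\le1$. Hence the derivatives of $V_n(t)f(0)$ and $V_n(t)f(1)$ with respect to $f(n)$ lie in $[0,1/n]$. Thus Condition \ref{cond:semi} holds, and Theorem \ref{thm:main} applies with $\cD=C_b(X)$.

Now choose $p_0$ with $\psi(p_0)>0$. Let $h(1)=-h(0)=\lambda\tanh p_0$, and $h=1$ elsewhere. Then $R(\lambda)h$ vanishes at $0$ and $1$. Suppose that $R_n(\lambda)h\to R(\lambda)h$. The equation at $1$ forces $p\to p_0$, and the equation at $0$ then gives $\psi(p_0)\tanh1=0$. This is a contradiction.
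\end{example}

\begin{example}[The form of Condition \ref{cond:semi} matters]\label{ex:form}
On the same space, let $Hf(0)=\frac12\tanh(f(1)-f(0))$. This operator has classical resolvents, so comparison holds. Let $H_n$ consist of the pairs with $g(0)=\tanh\theta$ and $g(n)=-\theta$, where
\[
\text{(i)}\quad\theta=n(f(n)-f(0)),\qquad\text{or}\qquad\text{(ii)}\quad\theta\in n\Sign(f(n)-f(0)).
\]
Given $f$, choose $\theta$ with $\tanh\theta=Hf(0)$. Changing $f(n)$ to $f(0)+\theta/n$ in case (i), and to $f(0)$ in case (ii), exhibits $(f,Hf)$ as a buc limit of pairs in $H_n$. Nevertheless, in both cases the semigroups converge to the identity, which is not the semigroup of $H$.

In case (i), $|f(n)-f(0)|$ decays at least like $e^{-nt}$ along the flow. So
\[
|V_n(t)f(0)-f(0)|\le\int_0^\infty1\wedge\big(2n\vn fe^{-ns}\big)\dd s\to0,
\]
uniformly in $t$ and on bounded sets. The semigroups are asymptotically equi-continuous and Condition \ref{cond:semi}(a) holds. Therefore $\delta\vn{h-k}$ cannot be replaced by $\delta$ in Condition \ref{cond:semi}(b).

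In case (ii), the resolvent adds $\lambda\tanh\theta$ at $0$ and $-\lambda\theta$ at $n$, where $\theta\in[-n,n]$ makes $\lambda(\theta+\tanh\theta)$ closest to $f(n)-f(0)$. It is contractive. Its Crandall-Liggett semigroup satisfies
\[
V_n(t)f(0)=f(0)+\tanh(n)\left((-t)\vee\frac{f(n)-f(0)}{n+\tanh n}\wedge t\right).
\]
This is Lipschitz in $f(n)$ with constant $1/n$, so Condition \ref{cond:semi}(b) holds with $\hat q$ independent of $r$. Thus equi-continuity of the resolvents cannot simply be deleted from \cite[Theorem 6.1]{Kr19}, and Condition \ref{cond:semi}(a) cannot be replaced by generation through resolvents.
\end{example}

\begin{example}[The uniform closure in Theorem \ref{thm:conf} cannot be replaced by the quasi-closure]\label{ex:domain}
Let $X=\{a_k,c_k\mid k\ge1\}$, and let $\ell(a_k)=\ell(c_k)=k$. Put
\begin{align*}
Hf(a_k)&=2^k\big(f(c_k)-f(a_k)\big),\\
Hf(c_k)&=4^k\big[(f(c_{k+1})-f(c_k))\wedge(f(a_k)-f(c_k)-1)\big]^+ .
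\end{align*}
Let $H_nf=Hf$ on $\{\ell\le n\}$. Let $H_\dagger$ and $H_\ddagger$ consist of the pairs $(f,Hf)$ with $Hf$ bounded and with $f\to\infty$, respectively $f\to-\infty$. Case (C) holds with $f_n=f$.

To check comparison, we solve $w_\eps-\lambda Hw_\eps=h+\eps\ell$ for $\eps\in\bR$. For all $k$ with $1+\lambda2^k\ge2\vn h$, take
\[
w_\eps(c_k)=h(c_k)+\eps k,\qquad w_\eps(a_k)=w_\eps(c_k)+\frac{h(a_k)-h(c_k)}{1+\lambda2^k}.
\]
The remaining finite system is solved by the resolvent of some $H_n$. For $\eps>0$, the functions $w_{\pm\eps}$ are test functions. By \eqref{eq:test}, subsolutions lie below $w_\eps$ and supersolutions lie above $w_{-\eps}$. Both tend pointwise to $w_0$ as $\eps\to0$, so comparison holds and $R(\lambda)h=w_0$.

We have $|Hf(x)|,|H_nf(x)|\le C_x\vn f$. So $R(\lambda)h\to h$ buc as $\lambda\downarrow0$, the set $\cD(\widehat H)$ is quasi-dense, and no function has an initial layer.

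Let $f(a_k)=6$ and $f(c_k)=0$ for all $k$. Then $V_n(t)f(c_1)=0$. Let $f_n$ equal $f$ except that $f_n(c_{n+1})=1$, so that $f_n\to f$ buc. Write $A_k(t)$ and $C_k(t)$ for the values of $V_n(t)f_n$ at $a_k$ and $c_k$. Each $C_k$ is non-decreasing with values in $[0,1]$. For $k\le n$ and $t\le2^{-k}$ we have $A_k\ge6/e>2$, and hence $\dot C_k=4^k(C_{k+1}-C_k)^+$. Integrating over $[2^{-k-1},2^{-k}]$ gives
\[
C_k(2^{-k})\ge\big(1-e^{-2^{k-1}}\big)C_{k+1}(2^{-k-1}).
\]
Therefore, for all $n$,
\[
V_n(\tfrac12)f_n(c_1)\ge\prod_{k\ge1}\big(1-e^{-2^{k-1}}\big)>0 .
\]
So the semigroups do not converge at $f$. The same example shows that Condition \ref{cond:semi}(b) cannot be omitted from Theorem \ref{thm:main}.
\end{example}

\end{document}
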